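# Spreadability is braidability: a noncommutative Ryll-Nardzewski theorem with finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Ryll-Nardzewski's theorem, a spreadable sequence of classical random variables is exchangeable. This fails for noncommuting variables, and Evans, Gohm and Köstler asked whether it holds with the braid group in place of the symmetric group. We prove that it does if the probability space may be enlarged, and that the enlargement is needed. Moreover, finite groups suffice: the Artin generators can be taken to have order four, with each $\mathbb B_n$ acting through an explicit finite extension of $\mathbb S_n$. We determine exactly which quotients of $\mathbb B_\infty$ account for all spreadable sequences. The main tool is a theorem that extends any semi-cosimplicial probability space, equivariantly, to any countable directed graph without directed cycles of length at most three.

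## 1. Introduction

We use the setting of [GK]. A *probability space* is a von Neumann algebra with separable predual and a faithful normal state, always denoted $\varphi$. A subalgebra is *expected* if it is the range of a $\varphi$-preserving conditional expectation. An *embedding* is a unital normal state-preserving $*$-homomorphism with expected range. This defines a category $\mathbf P$.

A *random sequence* is a sequence of embeddings $\iota_n:\mathcal B\to\mathcal A$, $n\ge0$. It is *minimal* if the ranges generate $\mathcal A$. It is *spreadable* if the moments $\varphi(\iota_{n_1}(b_1)\cdots\iota_{n_r}(b_r))$ do not change when a strictly increasing map is applied to the indices. It is *braidable* if there is a representation $\rho:\mathbb B_\infty\to\operatorname{Aut}(\mathcal A,\varphi)$ with
$$\iota_n=\rho(\sigma_n\cdots\sigma_1)\iota_0\quad(n\ge1),\qquad \rho(\sigma_n)\iota_0=\iota_0\quad(n\ge2).$$
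Here the Artin generator $\sigma_i$ crosses the strands in positions $i-1$ and $i$.

### Previous results

Classically, spreadable sequences are exchangeable [RN, Ka]. In the noncommutative setting this is false, although spreadability still implies a form of conditional independence (Köstler [Kö]). Gohm and Köstler [GK] proved
$$\text{exchangeable}\ \Rightarrow\ \text{braidable}\ \Rightarrow\ \text{spreadable}.$$
For minimal sequences, exchangeability is exactly the case $\rho(\sigma_i)^2=\mathrm{id}$.

Evans, Gohm and Köstler [EGK1] identified spreadable distributions with semi-cosimplicial objects. They asked whether every spreadable sequence is braidable, and expected a negative answer. They return to the question in [EGK2], where they obtain results for Hilbert spaces and for sets and leave the probabilistic problem open. Aiello, Del Vecchio and Rossi [ADR] study the variant in which the braid group must act on a prescribed quotient of the free product. Del Vecchio and Rossi [DR] characterize a weaker symmetry, weak spreadability, by a factorization property.

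### New results

Spreadability depends only on the distribution, whereas braidability also depends on the ambient algebra. We call $(\iota_n)$ *braidable in an extension* if $(j\iota_n)$ is braidable for some embedding $j:\mathcal A\to\hat{\mathcal A}$.

**Theorem A.** *There is a quotient $\mathbb G_\infty$ of $\mathbb B_\infty$ in which $\sigma_i^4=1$ and the image of each $\mathbb B_n$ is an extension of $\mathbb S_n$ by a finite $2$-group of nilpotency class at most two, such that the following are equivalent for every random sequence:*

1. *it is spreadable;*
2. *it is braidable in an extension;*
3. *it is braidable in an extension, by a representation that factors through $\mathbb G_\infty$.*

*If the state on $\mathcal A$ is a trace, the extension can be chosen tracial.*

The extension cannot be omitted, even for a minimal sequence in the hyperfinite $\mathrm{II}_1$ factor (Example 8.1). So the question of [EGK1] is answered under both readings. In addition, the spreadable distributions are exactly the marginals of minimal braidable sequences (Corollary 8.2).

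Theorem A follows from a classification that applies to all semi-cosimplicial objects. A *semi-cosimplicial object* (SCO) is a functor $F$ on the ordered sets $[n]=\{0,\dots,n\}$ with strictly increasing maps. Let $\delta^k:[n-1]\to[n]$ be the map that omits $k$. A *braiding* of $F$ is an object $X$ with an action $\rho$ of $\mathbb B_\infty$ and morphisms $j_n:F[n]\to X$ such that
$$\rho(\sigma_k)j_n=j_n\quad(k\ge n+2),\qquad j_nF(\delta^k)=\rho(\sigma_{k+1}\cdots\sigma_{n+1})j_{n-1}\quad(0\le k\le n).$$
In $\mathbf P$ this says that $F$ embeds in the SCO that [EGK1, Section 3] attaches to a braid action.

Put $H=\langle\sigma_2,\sigma_3,\dots\rangle$.

**Theorem B.** *For a normal subgroup $N$ of $\mathbb B_\infty$ the following are equivalent:*

1. *every SCO in $\mathbf P$ has a braiding in which $N$ acts trivially;*
2. *every spreadable sequence is braidable in an extension in which $N$ acts trivially;*
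3. *$N$ contains no braid $\sigma_1h_1\cdots\sigma_1h_k$ with $1\le k\le3$ and $h_1,\dots,h_k\in H$.*

*A single tracial sequence, with $\mathcal B$ finite dimensional, violates (2) whenever (3) fails.*

Hence Theorem A is sharp in two respects. The order four cannot be lowered, since $\sigma_1^2,\sigma_1^3\notin N$. The pure braid group cannot act through an abelian group, since its commutator subgroup contains the Borromean braid $(\sigma_1\sigma_2^{-1})^3$.

The main work lies in the next theorem, which does not mention braids. Call a directed graph $\Gamma$ *admissible* if it has no closed directed walk of length $1$, $2$ or $3$. A *chain* in $\Gamma$ is a map $s:[n]\to\Gamma$ with $s(i)\to s(j)$ for all $i<j$.

**Theorem C.** *Let $F$ be an SCO in $\mathbf P$ and let $\Gamma$ be a countable admissible digraph. There are a probability space $M$, an action $\rho$ of $\operatorname{Aut}\Gamma$ on it, and embeddings $j_s:F[n]\to M$, one for each chain $s:[n]\to\Gamma$, such that*
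$$j_sF(f)=j_{s\circ f},\qquad \rho(g)j_s=j_{g\circ s}$$
*for all strictly increasing $f:[m]\to[n]$ and all $g\in\operatorname{Aut}\Gamma$. If $F$ is tracial, so is $M$.*

The paper [EGK1] also treats arbitrary algebras and $*$-algebras, with functionals that need not be faithful. There we prove braidability, without the finiteness statement, by a different and much shorter argument.

**Theorem D.** *In any category with countable directed colimits, every SCO $F$ has a braiding in which $X$ is a directed colimit of objects $F[n]$ along maps $F(f)$, and the $j_n$ are canonical maps into this colimit. Every spreadable ($*$-spreadable) sequence in the algebraic sense of [EGK1] has the distribution ($*$-distribution) of a braidable ($*$-braidable) sequence.*

### Method

We build $M$ by iterated amalgamated free products. Commuting squares alone do not carry the induction, so we use a stronger condition on triples of subalgebras. We show that every SCO satisfies this condition after each index is replaced by an infinite block (Section 3), and that the condition survives free amalgamation (Section 4).

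Several ideas come from elsewhere. The triple condition is modelled on the flag condition for coset complexes, as used for Artin groups of FC type [CD]. The induction resembles the free product decomposition of graph products [CF]. The threshold between cycles of length three and four is suggested by Shelah and Usvyatsov's work on order properties of groups [SU]. The averaging in Proposition 3.2 is a form of the mean ergodic argument of [Ka, Kö].

## 2. Preliminaries

We use the following standard facts; see [Ta] for modular theory and [Ue] for free products.

**Expectations.** By Takesaki's theorem, a subalgebra $P\subset M$ is expected if and only if it is invariant under the modular group $(\theta_t)$. So expected subalgebras generate expected subalgebras. The category $\mathbf P$ has countable directed colimits, obtained from the GNS construction, and these preserve traciality.

We regard $M$ as a subspace of $L^2(M)$, with $\langle x,y\rangle=\varphi(y^*x)$. The expectation $E_P$ is then the orthogonal projection onto $L^2(P)$.

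**Analytic elements.** For expected $P$, let $P^a$ be the weakly dense $*$-subalgebra of entire analytic elements. Then $E_P(M^a)=P^a$. Right multiplication by $b\in P^a$ is bounded on $L^2(M)$, and its adjoint is right multiplication by $b^\sharp=\theta_i(b)^*\in P^a$.

On $M^a$ the modular conjugation is $Jx=\theta_{-i/2}(x^*)$. It reverses products, preserves $P^a$ and commutes with $E_P$. For a trace, simply $P^a=P$ and $b^\sharp=Jb=b^*$.

For expected $P,Q$, write $[PQ]$ for the closed span in $L^2(M)$ of the products $pq$. By Kaplansky's theorem this space does not change if $P,Q$ are replaced by weakly dense $*$-subalgebras. Also $J[PQ]=[QP]$.

**Free products.** Let countably many embeddings $D\to M_i$ be given. Up to unique isomorphism, there is one probability space $*_DM_i$, generated by expected copies of the $M_i$ agreeing on $D$, such that $E_D(x_1\cdots x_r)=0$ whenever $x_k\in M_{i_k}$, $E_Dx_k=0$ and $i_k\ne i_{k+1}$. Such products with different sequences $(i_1,\dots,i_r)$ are orthogonal. If all $M_i$ are tracial, so is the free product.

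**SCOs.** Set $F(\emptyset)=\mathbb C$. An SCO $F$ in $\mathbf P$ then extends to all finite linear orders, and by directed colimits to all countable linear orders.

A spreadable sequence defines an SCO by
$$F[n]=\bigvee_{k\le n}\iota_k(\mathcal B),\qquad F(f)\iota_k=\iota_{f(k)}.$$
The maps $F(f)$ are well defined embeddings because they preserve moments and the state is faithful (compare [EGK1, Section 4]).

## 3. Flag systems

A *system* on a finite set $V$ is a probability space $M_V$ with expected subalgebras $M_A$ ($A\subset V$) that increase with $A$. Write $E_A$ for the expectation onto $M_A$. We call it a *flag system* if
$$E_C[M_AM_B]\subset[M_{A\cap C}M_{B\cap C}]\qquad\text{for all }A,B,C\subset V. \tag{3.1}$$
The case $B=\emptyset$ is the commuting square condition
$$E_CE_A=E_{A\cap C}\qquad\text{for all }A,C\subset V.\tag{3.2}$$

We write unions by juxtaposition and abbreviate $A\setminus\{z\}$ to $A-z$. For disjoint $W,X,Y,Z\subset V$, let $T_W(X,Y;Z)$ be the statement
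$$E_{WXY}[M_{WXZ}M_{WYZ}]\subset[M_{WX}M_{WY}].$$

**Lemma 3.1.** *Suppose that a system satisfies (3.2). Then $T_W(X,Y;Z)$ is symmetric in $X,Y,Z$. If it holds for all $W$ whenever $X,Y,Z$ are singletons, the system is a flag system.*

*Proof.* Applying $J$ exchanges $X$ and $Y$. To exchange $Y$ and $Z$, assume $T_W(X,Y;Z)$ and take $c\in M_{WXY}$ and $b\in M^a_{WYZ}$. Let $c'$ be the projection of $c$ onto $[M_{WX}M_{WY}]$. For $a\in M_{WXZ}$,
$$\langle(c-c')b,a\rangle=\langle c-c',E_{WXY}(ab^\sharp)\rangle=0 .$$
Hence $E_{WXZ}(cb)=E_{WXZ}(c'b)$. Now $c'b\in[M_{WX}M_{WYZ}]$. By the module property and (3.2), $E_{WXZ}$ maps this space into $[M_{WX}M_{WZ}]$. This proves $T_W(X,Z;Y)$, and symmetry follows.

The statement $T_W(X,Y;\emptyset)$ is trivial. Composing expectations shows that $T_{WZ_2}(X,Y;Z_1)$ and $T_W(X,Y;Z_2)$ imply $T_W(X,Y;Z_1Z_2)$. By symmetry and induction on $|X|+|Y|+|Z|$, the singleton cases therefore imply all cases.

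By (3.2), $E_C$ is the product of the $E_{V-z}$ with $z\notin C$. So it suffices to prove (3.1) for $C=V-z$. If $z\notin A$ or $z\notin B$, this follows from the module property and (3.2). If $z\in A\cap B$, then $E_{V-z}$ agrees with $E_{(A\cup B)-z}$ on $[M_AM_B]$. The assertion is then $T_W(A\setminus B,B\setminus A;\{z\})$ with $W=(A\cap B)-z$. ∎

For a finite linear order $S$, let $\bar S$ be $S$ with a new largest element $\infty$. Order $L_S=\bar S\times\mathbb Z$ lexicographically, and call $\{s\}\times\mathbb Z$ the *block* of $s$. Given an SCO $F$ in $\mathbf P$, define a functor $F'$ on finite linear orders by
$$F'(S)=F(L_S).$$
The maps $s\mapsto(s,0)$ give a natural embedding $F\to F'$.

**Proposition 3.2.** *The subalgebras $M_A=F(L_A)\subset F(L_S)$, $A\subset S$, form a flag system on $S$.*

*Proof.* Call an element of $M_A$ *local* if it lies in $F(I)$ for some finite $I\subset L_A$. The local elements form a weakly dense $*$-subalgebra of $M_A$.

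*A formula for $E_{S-z}$.* Let $z\in U\subset S$, and let $z^+$ be the successor of $z$ in $\bar U$. Let $x\in F(I)$, where $I\subset L_U$ is finite. We may assume that the part $I_z$ of $I$ in the block of $z$ is nonempty. Choose an integer $m$ with $m>2|k|$ for every second coordinate $k$ occurring in $I$.

For $n\ge1$ define strictly increasing maps $f_n,g_n:I\to L_U$. They are the identity on $I\setminus I_z$, and
$$f_n(z,k)=(z,k-nm),\qquad g_n(z,k)=(z^+,k-nm).$$
As $h$ ranges over all these maps, the sets $h(I_z)$ lie in a single gap of $I\setminus I_z$. Of any two of them, one lies entirely to the left of the other. By functoriality, $\langle F(h)x,F(h')x\rangle$ has the same value for all pairs with $h(I_z)<h'(I_z)$. Let $\beta$ be its real part. For finitely supported real coefficients with $\sum t_h=0$ we obtain
$$\Big\|\sum t_hF(h)x\Big\|_2^2=(\|x\|_2^2-\beta)\sum t_h^2 .$$
It follows that the Cesàro means of $F(f_n)x$ and of $F(g_n)x$ converge in $L^2$ to a common limit $\bar x$.

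The second sequence shows that $\bar x\in L^2(M_{U-z})$. Each $f_n$ extends to an automorphism of $L_S$ that fixes $L_{S-z}$ pointwise. So the first sequence shows that $x-\bar x\perp M_{S-z}$. Therefore
$$E_{S-z}\,x=\lim_{r\to\infty}\frac1r\sum_{n=1}^rF(g_n)x\ \in L^2(M_{U-z}).\tag{3.3}$$
In particular $E_{S-z}E_U=E_{U-z}$. This also holds trivially when $z\notin U$, and iterating it gives (3.2).

*The singleton cases.* Let $p,q,z$ be distinct points outside $W$. By the symmetry in Lemma 3.1, it suffices to prove $T_W(p,q;z)$ when $z$ is the largest of the three. Then the successor $z^+$ of $z$ in $\bar U$, for $U=Wpqz$, belongs to $\bar W$. Apply (3.3) to $x=ab$, where $a\in M_{Wpz}$ and $b\in M_{Wqz}$ are local. Each term
$$F(g_n)(ab)=F(g_n)(a)\,F(g_n)(b)$$
lies in $M_{Wp}M_{Wq}$. Hence $E_{Wpq}(ab)=E_{S-z}(ab)\in[M_{Wp}M_{Wq}]$. Lemma 3.1 completes the proof. ∎

## 4. Free gluing and the proof of Theorem C

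**Proposition 4.1.** *Let $u,v\in V$ be distinct, and put $V_1=V-v$, $V_2=V-u$ and $R=V_1\cap V_2$. Suppose that flag systems on $V_1$ and $V_2$ are given, with their restrictions to $R$ identified. Then*
$$M_V=M_{V_1}*_{M_R}M_{V_2},\qquad M_A=M_{A\cap V_1}\vee M_{A\cap V_2}$$
*defines a flag system on $V$ that extends both.*

*Proof.* For $A\subset V$ put $A_i=A\cap V_i$ ($i=1,2$) and $A_0=A\cap R$. A *letter of type $i$* is an element $x\in M^a_{V_i}$ with $E_Rx=0$. It is an *$A$-letter* if it lies in $M_{A_i}$. A *word* is a nonempty product of letters of alternating types.

Since $E_R(M_{A_i})=M_{A_0}$, the algebra $M^a_{A_0}$ and the words in $A$-letters span a weakly dense $*$-subalgebra of $M_A$. Every word other than a single letter of type $i$ is orthogonal to $M_{V_i}$. Consequently
$$E_C=E_{C_i}\quad\text{on }L^2(M_{V_i}).\tag{4.1}$$

*Step 1: a spanning set for $[M_AM_B]$.* Put $\mathcal D=M_R^a\cap[M_{A_0}M_{B_0}]$. An *$(A,B)$-word* is a word
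$$a_1\cdots a_k\,y\,b_l\cdots b_1\qquad(k,l\ge0)$$
in which the $a$'s are $A$-letters, the $b$'s are $B$-letters, and $y$ is a letter of some type $i$ that lies in $[M_{A_i}M_{B_i}]$. We claim that $\mathcal D$ and the $(A,B)$-words densely span $[M_AM_B]$.

This space is densely spanned by the products $a_1\cdots a_k\,d\,b_l\cdots b_1$, where $d\in\mathcal D$ and the outer factors are empty or are words in $A$-letters and $B$-letters respectively. We use induction on $k+l$; the case $k=l=0$ is trivial.

Suppose that $k,l\ge1$ and that $a_k,b_l$ have the same type $i$. Then $x=a_kdb_l$ is an analytic element of $[M_{A_i}M_{B_i}]$. The flag property on $V_i$ gives $E_Rx\in\mathcal D$. Splitting $x=(x-E_Rx)+E_Rx$ yields an $(A,B)$-word plus a shorter product of the same form.

In all other cases the product is already an $(A,B)$-word, with $y=a_kd$ if $k\ge1$ and $y=db_l$ if $k=0$. This proves the claim.

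*Step 2: applying $E_C$.* Put $K=[M_{A\cap C}M_{B\cap C}]$. By (4.1) and the flag property on $V_i$, the map $E_C$ sends $[M_{A_i}M_{B_i}]$ into $K$. This covers $\mathcal D$ and the $(A,B)$-words of length one.

We treat longer words by induction on the length, simultaneously for all pairs $(A,B)$. The map $J$ reverses words and turns $(A,B)$-words into $(B,A)$-words. So we may assume $k\ge1$. Write the word as $a_1w$, where $a_1$ has type $i$ and $w$ is a shorter $(A,B)$-word beginning with the other type $j$.

Decompose $a_1=a'+a''$ in $L^2(M_{A_i})$, where $a'$ is the projection of $a_1$ onto
$$L=[M_{A_i\cap C}M_{A_0}].$$
Right multiplication by $w$ is bounded, so we may treat $a'w$ and $a''w$ separately.

The vector $a'$ is a limit of sums of products $cd$ with $c\in M_{A_i\cap C}$ and $d\in M^a_{A_0}$. Each $dw$ is an $(A,B)$-word of the same length as $w$. By induction,
$$E_C(cdw)=c\,E_C(dw)\in cK\subset K.$$
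Hence $E_C(a'w)\in K$.

The flag property on $V_i$ gives $E_{A_i}[M_{C_i}M_R]\subset L$. Since $a''\in L^2(M_{A_i})\ominus L$, it follows that $a''\perp[M_{C_i}M_R]$. Equivalently, $E_R(c^*a'')=0$ for every $c\in M_{C_i}$. So $c^*a''$ is an $L^2$-limit of letters of type $i$, and $c^*a''w$ lies in the closed span of the words beginning with type $i$. Therefore
$$\langle a''w,cw'\rangle=\langle c^*a''w,w'\rangle=0$$
whenever $w'=1$ or $w'$ is a word in $C$-letters beginning with type $j$. These elements $cw'$ densely span $L^2(M_C)$. Hence $E_C(a''w)=0$.

Thus $E_C(a_1w)\in K$, which proves (3.1). ∎

### Proof of Theorem C

In an admissible digraph, the arrows linearly order every *clique*, that is, every set of pairwise adjacent vertices. So $F'(S)$ is defined for each finite clique $S$, including the empty one.

First let $\Gamma$ be finite, with vertex set $V$. Fix a linear order $\prec$ on the set of unordered pairs of distinct non-adjacent vertices. A *$\prec$-model* is a flag system on $V$ together with isomorphisms $F'(S)\cong M_S$ for all cliques $S$, compatible with inclusions, such that the following holds:

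> $(*)$ If $A\subset V$ is not a clique and $\{u,v\}$ is the $\prec$-least non-adjacent pair in $A$, then $M_A=M_{A-v}*_{M_{A-u-v}}M_{A-u}$.

The restriction of a model to a subset of $V$ is a model for the restricted order. By $(*)$, each $M_A$ is generated by the algebras $M_S$ of the cliques $S\subset A$. Hence there is at most one isomorphism between two models that respects the identifications $F'(S)\cong M_S$.

*Claim: a $\prec$-model exists and is unique up to isomorphism.*

We use induction on $|V|$. If $V$ is a clique, this is Proposition 3.2. Otherwise let $\{u,v\}$ be the least non-adjacent pair in $V$. Uniqueness follows from the induction hypothesis and the uniqueness of free products.

For existence, take the models on $V-v$ and $V-u$. Their restrictions to $R=V-u-v$ are canonically isomorphic, so Proposition 4.1 glues them to a flag system on $V$. We need only check $(*)$ for sets $A$ that contain both $u$ and $v$. The least non-adjacent pair in such an $A$ is $\{u,v\}$. The algebras $M_{A-v}$ and $M_{A-u}$ generate $M_A$, and on each of them $E_R=E_{A-u-v}$ by (3.2). So freeness over $M_R$ implies that they are free over $M_{A-u-v}$. This proves the claim.

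Next we remove the choice of order. Let $M^\prec$ be the top algebra of the $\prec$-model, and put
$$\hat F(\Gamma)=\bigoplus_\prec M^\prec ,$$
with the uniform average of the states.

Let $e:\Gamma'\to\Gamma$ be an isomorphism onto an induced subdigraph. Each order $\prec$ for $\Gamma$ pulls back to an order $e^*{\prec}$ for $\Gamma'$, and the claim gives a canonical embedding $M^{e^*\prec}\to M^\prec$. Define
$$\hat F(e):(x_{\prec'})_{\prec'}\longmapsto(x_{e^*\prec})_\prec .$$
The restriction of a uniformly random linear order is uniformly random, so $\hat F(e)$ preserves the state. It intertwines the modular groups, so it is an embedding. By the uniqueness of isomorphisms between models, $\hat F$ is a functor. On linear orders it equals $F'$.

For countable $\Gamma$, let $M$ be the directed colimit of $\hat F$ over the finite induced subdigraphs. Functoriality gives the action of $\operatorname{Aut}\Gamma$. A chain $s$ is an isomorphism of $[n]$ onto an induced subdigraph. Let $j_s$ be the composite
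$$F[n]\to F'[n]=\hat F[n]\to M,$$
whose last map is induced by $s$. The required identities follow from functoriality and the naturality of $F\to F'$. Every step preserves traciality. ∎

## 5. Proof of Theorem B

Let $\Gamma_N$ be the digraph with vertex set $\mathbb B_\infty/HN$ and arrows
$$gHN\to g\sigma_1HN\qquad(g\in\mathbb B_\infty).$$
The group $G=\mathbb B_\infty/N$ acts on it, transitively on vertices.

The walks of length $k$ from $HN$ end precisely at the vertices $h_1\sigma_1\cdots h_k\sigma_1HN$ with $h_j\in H$. Such a walk is closed if and only if $h_1\sigma_1\cdots h_k\sigma_1h\in N$ for some $h\in H$. After conjugating by $h_1$, we see that **condition (3) holds if and only if $\Gamma_N$ is admissible.**

Put $c_0=1$, $c_n=\sigma_n\cdots\sigma_1$ and $v_n=c_nHN$. The braid relations give $\sigma_kc_n=c_n\sigma_{k+1}$ for $k<n$, and $\sigma_kc_n=c_n\sigma_k$ for $k\ge n+2$. Hence
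$$\sigma_{n+1}v_n=v_{n+1},\qquad\sigma_kv_n=v_n\quad(k\ne n,n+1).\tag{5.1}$$
Let $i<j$. Applying $\sigma_2,\dots,\sigma_j$ in turn to the arrow $v_0\to v_1$ gives $v_0\to v_j$. Applying $\sigma_1,\dots,\sigma_i$ in turn then gives $v_i\to v_j$. So $s_n=(v_0,\dots,v_n)$ is a chain, and (5.1) yields
$$\sigma_k\circ s_n=s_n\quad(k\ge n+2),\qquad \sigma_{k+1}\cdots\sigma_{n+1}\circ s_{n-1}=s_n\circ\delta^k.\tag{5.2}$$

**(3) ⇒ (1).** Apply Theorem C to $\Gamma_N$ and put $j_n=j_{s_n}$. By (5.2) this is a braiding.

**(1) ⇒ (2).** Take a braiding $(M,\rho,j_n)$ of the SCO of the sequence. Since $j_nF(\delta^n)=j_{n-1}$, the maps $j_n$ combine to an embedding $j$ of $\mathcal A_{\min}=\bigvee_n\iota_n(\mathcal B)$ into $M$. Moreover
$$\rho(\sigma_k)j\iota_0=j\iota_0\quad(k\ge2),\qquad j\iota_n=j_nF(\delta^{n-1})\iota_{n-1}=\rho(\sigma_n)j\iota_{n-1}.$$
So $(j\iota_n)$ is braidable in $M$.

It remains to include all of $\mathcal A$. Put $Q=M*_{\mathcal A_{\min}}\mathcal A$. Let $\hat{\mathcal A}$ be the free product over $M$ of copies of $Q$ indexed by $g\in G$, where $M$ is embedded in the $g$-th copy through $\rho(g)^{-1}$. The canonical embeddings $k_g:Q\to\hat{\mathcal A}$ satisfy $k_g|_M=\rho(g)$. By uniqueness of free products, $\hat\rho(h)k_g=k_{hg}$ defines an action of $G$ that extends $\rho$. Then $k_1|_{\mathcal A}$ is the required extension. It is tracial if $\mathcal A$ and $M$ are.

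**(2) ⇒ (3).** For $q\in\mathbb Q$ and $g\in\mathbb S_3$, let $l_q(g)$, $m_q(g)$ and $r_q(g)$ be the functions $\mathbb Q\to\mathbb S_3$ that equal $g$ on $(-\infty,q)$, on $\{q\}$ and on $(q,\infty)$ respectively, and equal $1$ elsewhere. Under pointwise multiplication they generate a countable group $\Lambda$. With the canonical traces, define embeddings
$$\iota_n:\mathbb C[\mathbb S_3^3]\to L(\Lambda),\qquad (g_1,g_2,g_3)\mapsto l_n(g_1)\,m_n(g_2)\,r_n(g_3).$$
Order automorphisms of $\mathbb Q$ induce automorphisms of $\Lambda$, so this sequence is spreadable. For $p<q$ we have
$$\begin{aligned}
r_p(g)\,m_q(x)\,r_p(g)^{-1}&=m_q(gxg^{-1}),\\
l_q(h)\,m_p(x)\,l_q(h)^{-1}&=m_p(hxh^{-1}),\\
l_p(h)\,r_q(g)&=r_q(g)\,l_p(h).
\end{aligned}\tag{5.3}$$
The last relation also holds for $p=q$.

Suppose that this sequence is braidable in an extension, by a representation $\rho$ trivial on $N$. For each vertex $v=\beta HN$ of $\Gamma_N$, the embedding $\rho(\beta)\iota_0$ is well defined and provides faithful copies $l_v,m_v,r_v$ of $\mathbb S_3$. Every arrow is a translate of $v_0\to v_1$, so (5.3) holds whenever $p\to q$.

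If (3) fails, there are vertices $u\to v\to w$ with $w\to u$ or $w=u$. Then $r_u(g)$ and $l_w(h)$ commute for all $g,h$. They act on $m_v(\mathbb S_3)$ as conjugation by $g$ and by $h$. So the inner automorphism group of $\mathbb S_3$ is abelian, which is false. ∎

The last argument also shows that none of the three cycle lengths excluded in Theorem C can be allowed.

## 6. The finite groups and the proof of Theorem A

Let $X=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, $Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$ and $\lambda=(1+i)/2$. Define
$$\pi(\sigma_1)=\lambda(1-iX),\qquad\pi(\sigma_2)=\lambda(1-iZ)=\operatorname{diag}(1,i).$$
The identity $(1-iZ)(1-iX)(1-iZ)=-2i(X+Z)$ also holds with $X$ and $Z$ exchanged. So $\pi$ is a unitary representation of $\mathbb B_3$, the familiar one by Clifford gates.

We have $\pi(\sigma_1)^2=X$ and $\pi(\sigma_2)^2=Z$. The image of $\pi$ normalizes the Pauli group $\mathcal P=\langle i,X,Z\rangle$, which has order $16$, exponent $4$ and nilpotency class $2$. The pure braid group $P_3$ is the normal closure of $\sigma_1^2$, so $\pi(P_3)\subset\mathcal P$.

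**Lemma 6.1.** *We have $\pi(\sigma_1\sigma_2^{a_1}\cdots\sigma_1\sigma_2^{a_k})\ne1$ for $1\le k\le3$ and all integers $a_j$.*

*Proof.* Let $e_0=(1,0)^{\mathsf T}$ and $e_j=\pi(\sigma_1\sigma_2^{a_1}\cdots\sigma_1\sigma_2^{a_j})e_0$. Since $\pi(\sigma_2)$ fixes $e_0$,
$$\langle e_j,e_{j-1}\rangle=\langle\pi(\sigma_1)e_0,e_0\rangle=\lambda .$$
Suppose $e_k=e_0$. For $k=1$ this gives $\lambda=1$, and for $k=2$ it gives $\lambda=\bar\lambda$. For $k=3$, the Gram determinant of $e_0,e_1,e_2$ would be $1-3|\lambda|^2+2\operatorname{Re}\lambda^3=-1$. All three conclusions are impossible. ∎

For a set $T$ of three strands, deleting the other strands defines a homomorphism $d_T:P_\infty\to P_3$. Put
$$N_0=\bigcap_T\ker(\pi\circ d_T),\qquad\mathbb G_\infty=\mathbb B_\infty/N_0 .$$
For pure $\beta$ and arbitrary $\gamma$, the braid $d_T(\gamma\beta\gamma^{-1})$ is conjugate in $\mathbb B_3$ to some $d_{T'}(\beta)$. So $N_0$ is normal in $\mathbb B_\infty$.

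Each $d_T(\sigma_i^4)$ equals $1$, $\sigma_1^4$ or $\sigma_2^4$, so $\sigma_i^4\in N_0$. The group $P_\infty/N_0$ embeds in a product of copies of $\mathcal P$. Hence the image of $P_n$ is finitely generated, of exponent dividing $4$ and of class at most $2$. It is therefore a finite $2$-group, and $\mathbb G_\infty$ has the structure stated in Theorem A.

**Lemma 6.2.** *$N_0$ satisfies condition (3) of Theorem B.*

*Proof.* Suppose $\beta=\sigma_1h_1\cdots\sigma_1h_k\in N_0$ with $1\le k\le3$. Draw each $h_j$ using only $\sigma_2^{\pm1},\sigma_3^{\pm1},\dots$. The strand in position $0$ then changes only at the $k$ displayed crossings.

Let $t_0,\dots,t_k$ be the strands that occupy position $0$ in turn. The $j$-th displayed crossing involves $t_{j-1}$ and $t_j$. Since $\beta$ is pure, $t_k=t_0$. So some triple $T$ contains all these strands.

Delete the strands outside $T$. Each displayed crossing remains $\sigma_1$. Each $h_j$ becomes a three-strand braid whose leftmost strand has no crossings, that is, a power of $\sigma_2$. So $\pi(d_T\beta)\ne1$ by Lemma 6.1, contradicting $\beta\in N_0$. ∎

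*Proof of Theorem A.* Theorem B and Lemma 6.2 give (1) ⇒ (3), and the construction in Section 5 preserves traciality. The implication (3) ⇒ (2) is trivial. Finally, braidable sequences are spreadable [GK] and embeddings preserve moments, so (2) ⇒ (1). ∎

## 7. Proof of Theorem D

Let $\Pi$ be the set of braids that have a word containing $\sigma_1$ but not $\sigma_1^{-1}$. Dehornoy's theorem [De, DDRW] states that $\mathbb B_\infty$ is the disjoint union of $\Pi$, $H$ and $\Pi^{-1}$. Clearly $\Pi\Pi\subset\Pi$ and $H\Pi H\subset\Pi$. Hence
$$gH<g'H\iff g^{-1}g'\in\Pi$$
defines a $\mathbb B_\infty$-invariant linear order on $V=\mathbb B_\infty/H$. Every arrow of $\Gamma_{\{1\}}$ is increasing for this order, so $v_0<v_1<\cdots$.

Let $X$ be the colimit of $F(S)$ over the nonempty finite subsets $S\subset V$. The group $\mathbb B_\infty$ acts on $X$ by functoriality. By (5.2), the maps $j_n$ induced by $s_n$ form a braiding.

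Now take a spreadable sequence in the algebraic sense, and form the unital free product $*_{v\in V}\mathcal B$. Evaluate a monomial by relabelling its finitely many indices with natural numbers, in increasing order, and taking the corresponding moment. Spreadability makes this a well defined unital functional, and it is $\mathbb B_\infty$-invariant. In the $*$-setting it is positive, since each element involves only finitely many indices. By (5.1), the canonical variables at $v_0,v_1,\dots$ form a braidable sequence with the given distribution. ∎

## 8. Minimal sequences

The following example only shows that the extension in Theorem A is needed. For braidability on a prescribed algebra, see also [ADR].

**Example 8.1.** Let $\mathcal A=\bigotimes_{n\ge0}M_2$ be the hyperfinite $\mathrm{II}_1$ factor. Define $\iota_n:M_2\to\mathcal A$ by
$$\iota_n(X)=X_n,\qquad\iota_n(Z)=q_n:=Z_0\cdots Z_n .$$
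These self-adjoint unitaries commute, except that $X_iq_j=-q_jX_i$ for $i\le j$. Their ordered square-free monomials form an orthonormal basis of $L^2(\mathcal A)$. So the sequence is spreadable and minimal. We show that it is not braidable in $\mathcal A$.

Suppose that it is, and put $s=\rho(\sigma_1)$. Write $\mathcal A_I$ for the algebra generated by the variables with indices in $I$. As in (5.1), $\rho(\sigma_k)\iota_n=\iota_n$ for $k\neq n,n+1$.

In particular, $s$ fixes $X_n$ and $Z_n=q_{n-1}q_n$ for $n\ge3$. So $s$ preserves their relative commutant $\mathcal A_{012}$. The automorphism $\rho(\sigma_3)$ commutes with $s$, fixes $\mathcal A_{01}$ pointwise, and maps $\mathcal A_{012}$ onto $\mathcal A_{013}$. Therefore
$$s(\mathcal A_{01})\subset\mathcal A_{012}\cap\mathcal A_{013}=\mathcal A_{01}\cong M_4 ,$$
and equality holds by dimension.

Since $q_1q_2=Z_2$ commutes with $\mathcal A_{01}$, so does $s(q_1q_2)=s(q_1)q_2$. Hence $s(q_1)q_1$ is central in $\mathcal A_{01}$. It follows that $s(q_1)=\pm q_1=\pm s(q_0)$, contradicting the injectivity of $s$.

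Minimality can nevertheless be restored by adding one unitary to each variable.

**Corollary 8.2.** *A random sequence with domain $\mathcal B$ is spreadable if and only if it has the distribution of the restriction to $\mathcal B$ of a minimal braidable sequence. The domain of the latter can be taken to be generated by $\mathcal B$ and one unitary $u$ with $u^4=1$.*

*Proof.* Such restrictions are spreadable. Conversely, take $\hat{\mathcal A}$ as in Theorem A(3), and form $\hat{\mathcal A}\rtimes\mathbb G_\infty$ with its canonical state. The unitaries $u_n$ implementing $\sigma_n$ are fixed by the modular group. So the algebras
$$\mathcal B'=(\iota_1(\mathcal B)\cup\{u_1\})'',\qquad \mathcal A'=(\iota_1(\mathcal B)\cup\{u_1,u_2,\dots\})''$$
are expected.

Define $\rho'(\sigma_n)=\operatorname{Ad}u_{n+1}$ on $\mathcal A'$. For $n\ge2$ this fixes $\mathcal B'$ pointwise, so the sequence $\iota'_n=\rho'(\sigma_n\cdots\sigma_1)|_{\mathcal B'}$ is braidable. Its restriction $\iota'_n\iota_1=\iota_{n+1}$ has the distribution of $(\iota_n)$.

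The braid relations give
$$\iota_n'(u_1)=(u_n\cdots u_1)^{-1}u_{n+1}(u_n\cdots u_1).$$
By induction, the algebra generated by the ranges of the $\iota_n'$ contains every $u_n$. Hence the sequence is minimal in $\mathcal A'$. ∎
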